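# Sharp thresholds in uniform central limit theorems for multidimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For scalar ergodic diffusions, local time allows one to deduce uniform central limit theorems from the mere existence of the Gaussian limit. In dimension $d\ge2$, Rohde and Strauch obtained a comparable result after kernel smoothing with bandwidth at least of order $t^{-1/d}\log t$. We determine exactly how much smoothing is needed. The centered smoothed empirical process converges for all compactly supported pregaussian classes if and only if $h_t\gtrsim(\log t/t)^{1/(d-2)}$ for $d\ge3$, and $\log(1/h_t)=O(\sqrt t)$ for $d=2$. For bounded classes the planar threshold becomes $\log(1/h_t)=O(t/\log t)$. Neither reversibility nor smoothness of the drift is required. Without smoothing, pregaussian classes need not be Donsker in any dimension $d\ge2$. They are Donsker if they are bounded in $C^{d/2-1}$ for $d\ge3$, or have modulus of continuity $(\log(1/h))^{-1/2}$ for $d=2$, and these moduli are optimal.

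## 1. Introduction

Consider a stationary ergodic diffusion $X$ in $E\subset\mathbb R^d$ with generator $A$, invariant law $\mu$ and invariant density $\pi$. By Bhattacharya (1982),
$$\mathbb G_t(f)=\frac1{\sqrt t}\int_0^t\big(f(X_s)-\mu(f)\big)\,ds$$
is asymptotically normal whenever $f-\mu(f)$ lies in the range of $A$. Convergence in $\ell^\infty(\mathcal F)$ requires $\mathcal F$ to be pregaussian, meaning that the limit has a tight version. For independent observations this condition is not sufficient, although kernel smoothing can close the gap (Giné and Nickl, 2008; Radulović and Wegkamp, 2009). For scalar diffusions, van der Vaart and van Zanten (2005) derived the Donsker property from pregaussianness by means of local time.

For $d\ge2$, Rohde and Strauch (2010), cited below as [RS], replaced local time by the kernel estimator $\hat\pi_{t,h}(x)=t^{-1}\int_0^tK_h(x-X_s)\,ds$; see also Strauch (2013). They studied the processes
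$$\mathbb H_{t,h}(g)=\mathbb G_t\big(A(g*K_h)\big),\qquad \mathbb S_{t,h}(f)=\sqrt t\int f\,(\hat\pi_{t,h}-\pi)\,dx .$$
Their main result, Theorem 4.3, gives convergence of $\mathbb H_{t,h_t}$ for $h_t\gtrsim t^{-1/d}\log t$ and pregaussian classes with a compactly supported integrable envelope. The diffusion is assumed reversible, with a spectral gap and a heat kernel bound. They transfer the result to $\mathbb S_{t,h}$ under further envelope and smoothness conditions, and suggest that smaller bandwidths should be possible for $d\ge3$.

Later work includes variance and sup-norm bounds for $\hat\pi_{t,h}$ which extend those of Dalalyan and Reiß (2007); see Dexheimer, Strauch and Trottner (2020). Building on Nickl and Ray (2020), Deo (2022) proved the Donsker property of Besov balls $B^s_{pq}$ with $s>\max(d/2,d/p)-1$ for periodic diffusions. To our knowledge, neither the optimal bandwidth nor any necessary condition on it was known.

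The answer is governed by the order of the capacity of a ball of radius $h$,
$$\kappa(h)=h^{d-2}\quad(d\ge3),\qquad \kappa(h)=1/\log(1/h)\quad(d=2).$$
For $h_t\to0$ consider the conditions
$$\text{(B1)}\quad\liminf_{t\to\infty}\frac{t\kappa(h_t)}{\log(1/h_t)}>0,\qquad\qquad\text{(B2)}\quad\liminf_{t\to\infty}\frac{t\kappa(h_t)}{\log t}>0 .$$
For $d\ge3$ both mean $h_t\gtrsim(\log t/t)^{1/(d-2)}$. For $d=2$ they mean $\log(1/h_t)=O(\sqrt t)$ and $\log(1/h_t)=O(t/\log t)$, respectively.

We prove that (B1) is necessary and sufficient for convergence over all compactly supported pregaussian classes, and that (B2) plays the same role for bounded ones (Theorems 4.1 and 5.1). This holds for every diffusion satisfying the assumptions of Section 2. Theorem 6.1 finds the exact regularity of the class at which smoothing becomes unnecessary. For gradient diffusions, the Hölder condition $\beta>d/2$ of [RS] on the drift improves to $\beta>d/2-1$, and this exponent cannot be lowered (Corollary 7.1).

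For a special family of planar processes, [RS, Proposition 4.5 and Theorem 4.6] state results with bandwidths as small as $e^{-t}$. Their argument normalizes the maximal Brownian occupation of a disc by $r^2|\log r|$, whereas the theorem of Dembo, Peres, Rosen and Zeitouni (2001) has $r^2(\log r)^2$. Under our assumptions $e^{-t}$ is never admissible, even for bounded classes.

As in van der Vaart and van Zanten (2005) and [RS], our upper bounds dominate the quadratic variation of an approximating martingale by the limiting variance. We enforce this domination by discarding the time spent in overcrowded cubes. The counterexamples are built on thick points of the occupation measure, a notion studied for Brownian motion by Dembo et al. (2000, 2001).

## 2. Preliminaries

### 2.1. Notation and definitions

Let $d\ge2$ and let $E$ have non-empty interior $D$. The process $X$ is strong Markov with continuous paths, and is stationary under $\mathbf P=\mathbf P_\mu$. Its semigroup is $(P_s)$ and its $L^2(\mu)$-generator is $(A,\mathbb D_A)$. For $g\in C_c^2(D)$ we have $Ag=\frac12\operatorname{tr}(a\nabla^2g)+b\cdot\nabla g$, and
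$$M_t^g=g(X_t)-g(X_0)-\int_0^tAg(X_s)\,ds$$
is a martingale under each $\mathbf P_x$, with bracket $\int_0^t(\nabla g^\top a\nabla g)(X_s)\,ds$. By the Itô–Krylov formula (Krylov, 1980, Theorem 2.10.1), this extends to compactly supported $g\in W^{2,2d}$.

The kernel $K\in C^2$ is even, supported in the unit ball, and has integral one. We put $K_h=h^{-d}K(\cdot/h)$ and
$$\mathbb S^\circ_{t,h}(f)=\sqrt t\int f\,(\hat\pi_{t,h}-\mathbf E\hat\pi_{t,h})\,dx=\mathbb G_t(f*K_h).$$
Let $L_t(B)=\int_0^t1_B(X_s)\,ds$ and $\tau(h)=h^d/\kappa(h)$. Let $\mathcal Q_h$ be the grid of half-open cubes of side $h$, and let $\|\cdot\|_{-1}$ be the norm of $H^{-1}(\mathbb R^d)$.

A *class* always means a set of functions vanishing outside a common compact subset of $D$. It is *tame* if it is bounded in $L^p$ for some $p>1$ or has an integrable envelope. Bandwidths are tacitly small. Implicit constants may depend on the diffusion, the kernel, the compact sets and the class under consideration, but not on $t$ or $h$.

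### 2.2. Assumptions

**(A1)** $X$ is ergodic. On compact subsets of $D$, the Borel coefficients $a,b$ are bounded, $a$ is uniformly positive definite, and $\mu$ has a density $\pi$ bounded away from $0$ and $\infty$.

**(A2)** $a$ is locally Lipschitz on $D$.

**(A3)** $\operatorname{Var}_\mu(\phi)\le c_P\langle-A\phi,\phi\rangle_\mu$ for all $\phi\in\mathbb D_A$.

To cover the setting of [RS], we also consider an alternative to (A2).

**(A2′)** $(P_s)$ is $\mu$-symmetric, and its densities satisfy $p_s(x,y)\le C_0(s^{-d/2}+u^{3d/2})$ whenever $u\ge\max(s,|x-y|^2)$.

For bounded $v$, the Feynman–Kac formula and the Lumer–Phillips theorem give (Wu, 2000)
$$\log\mathbf E\,e^{\int_0^tv(X_s)ds}\le t\sup\big\{\mu(v\phi^2)+\langle A\phi,\phi\rangle_\mu:\ \phi\in\mathbb D_A,\ \mu(\phi^2)=1\big\}.\tag{2.1}$$
If $\mu(v)=0$ and $\mu(\phi^2)=1$, then $\mu(v\phi^2)\le2\|v\|_\infty\operatorname{Var}_\mu(\phi)^{1/2}$. Hence (A3) implies, for bounded $r$,
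$$\mathbf E\,e^{\mathbb G_t(r)}\le e^{4c_P\|r\|_\infty^2}.\tag{2.2}$$

### 2.3. The Gaussian limits

Let $\mathbb H$ be the centered linear Gaussian process with variance $\|g\|_{\mathbb H}^2=\int\nabla g^\top a\nabla g\,d\mu$. Under (A3), let $\mathbb G$ be the one with variance $\|f\|_{\mathbb G}^2=2\langle\bar f,(-A)^{-1}\bar f\rangle_\mu$, where $\bar f=f-\mu(f)$. Then $\|Ag\|_{\mathbb G}=\|g\|_{\mathbb H}$. Condition (A3) also gives $\operatorname{Var}\mathbb G_t(f)\lesssim\mu(f^2)$ and, by Bhattacharya's theorem, finite-dimensional convergence of $\mathbb G_t$ to $\mathbb G$ on $L^2(\mu)$.

Let $\mathbb X$ be either limit, with seminorm $\|\cdot\|$. A pregaussian class $\mathcal F$ is totally bounded. With $\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \|f-f'\|\le\delta\}$, it satisfies
$$\Gamma(\delta):=\mathbf E\sup_{\mathcal F_\delta}|\mathbb X|\to0\qquad(\delta\to0).$$
Weak convergence to $\mathbb X$ in $\ell^\infty(\mathcal F)$ is equivalent to finite-dimensional convergence together with asymptotic equicontinuity (van der Vaart and Wellner, 1996, Section 1.5).

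Call a linear process $Z$ *$c$-subgaussian* if $\mathbf Ee^{Z(f)}\le e^{c^2\|f\|^2}$ for all $f$. For countable $\mathcal F$, the majorizing measure theorem (Talagrand, 2005, Section 2.1) then gives
$$\mathbf E\sup_{\mathcal F_\delta}|Z|\lesssim c\,\Gamma(\delta).\tag{2.3}$$

**Lemma 2.1.** *(a) If $\xi_1,\dots,\xi_J$ are centered Gaussian with variances at most $s^2$, then $\mathbf E\max_{|I|\le N}|\sum_{j\in I}\xi_j|\lesssim Ns\sqrt{\log(e+J/N)}$.*

*(b) A union of finite sets $\mathcal F^k$ with $\sum_k\mathbf E\max_{\mathcal F^k}|\mathbb X|<\infty$ is pregaussian.*

*Proof.* For (a), bound the maximum by $Nu+\sum_j(|\xi_j|-u)_+$ with $u=s\sqrt{2\log(e+J/N)}$. In (b), almost all paths lie in the separable space $c_0(\bigcup_k\mathcal F^k)$. ∎

## 3. The occupation of small sets

Assume (A1) and (A2). Fix a compact $C\subset D$ and a cutoff $\chi\in C_c^\infty(D)$ equal to one near $C$. For $x\in C$ put $|y|_x=|a(x)^{-1/2}(y-x)|$ and $\rho(y)=(|y|_x^2+h^2)^{1/2}$. With $\psi_q(\rho)=\int_\rho^1s^{1-q}ds$, define
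$$V_{x,h}=(h/\rho)^{d+2},\qquad W_{x,h}=h^d\rho^{1-d},\qquad g_{x,h}=h^d\chi\psi_d(\rho),\qquad w_{x,h}=h^d\chi\psi_{d-1}(\rho).$$
We omit the indices when no confusion can arise. The frozen operator $A_x=\frac12\operatorname{tr}(a(x)\nabla^2)$ satisfies
$$-2A_x\psi_q(\rho)=(d-q)\rho^{-q}+qh^2\rho^{-q-2}.$$
By (A2), replacing $A_x$ by $A$ changes this locally by $O(\rho^{1-q})$. Taking $q=d$ and $q=d-1$, we obtain, uniformly in $x\in C$,
$$|A_xg+\tfrac d2V|+|Ag+\tfrac d2V|+\rho|\nabla^2g|+|\nabla g|\lesssim W,\qquad|g|\lesssim\tau(h),\tag{3.1}$$
$$-Aw\ge\tfrac14W-ch^d,\qquad|w|\lesssim\tau(h)/\log(1/h).\tag{3.2}$$

**Lemma 3.1.** *There is $c_0$ such that for all $x\in C$, $t>0$, $u\ge0$ and every cube $Q\ni x$ of side $h$,*
$$\mathbf P\big(L_t(Q)>c_0(th^d+u\tau(h))\big)\le3e^{-u},\tag{3.3}$$
$$\mathbf P\Big(\int_0^tW_{x,h}(X_s)\,ds>c_0\Big(th^d+\frac{u\tau(h)}{\log(1/h)}\Big)\Big)\le3e^{-u}.\tag{3.4}$$
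*Inequality (3.3) also holds with (A2′) in place of (A2).*

*Proof.* Suppose that $v\in C_c^2(D)$, $|v|\le\beta$ and $-Av\ge F-\alpha$, where $F,\alpha\ge0$. Put $U=1+v/(2\beta)\in[\frac12,\frac32]$. Then $U(X_t)\exp(-\int_0^t(AU/U)(X_s)ds)$ is a martingale, and $-AU/U\ge F/(3\beta)-\alpha/\beta$. Markov's inequality gives
$$\mathbf P\Big(\int_0^tF(X_s)\,ds>3\alpha t+3\beta u\Big)\le3e^{-u}.$$
The choice $v=4w$, $F=W$ proves (3.4). For large $c'$, the function $v=g+c'w$ satisfies $-Av\ge V-O(h^d)$. Since $V\gtrsim1_Q$, this proves (3.3).

Under (A2′), Schur's test bounds the $L^2(\mu)$-norm of $1_QP_s1_Q$ by $\min\{1,ch^d(s^{-d/2}+1+s^{3d/2})\}$. Therefore $\|1_QP_1\|^2\lesssim h^d$ and $\|1_Q(1-A)^{-1/2}\|^2\lesssim\tau(h)$. Write $\phi=P_1\phi+(1-P_1)\phi$ and use $(1+\lambda)(1-e^{-\lambda})^2\le2\lambda$ in the spectral theorem. This yields
$$\mu(1_Q\phi^2)\le c\big(h^d\mu(\phi^2)+\tau(h)\langle-A\phi,\phi\rangle_\mu\big).$$
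Now apply (2.1) with $v=1_Q/(c\tau(h))$. ∎

The next lemma shows that the exponential tail in (3.3) is attained, and at many places simultaneously. Let $C$ be a closed ball and $\mathcal N_h=C\cap h\mathbb Z^d$.

**Lemma 3.2.** *There are constants $c_1,\dots,c_4>0$ with the following property. Along a sequence $t\to\infty$, let $h\to0$, and let $n,N$ be positive integers with*
$$e^{-c_2n}\ge h^{1/8},\qquad Nn\tau(h)\le c_3te^{-c_2n}.$$
*Then, with probability tending to one, some $I\subset\mathcal N_h$ with $|I|\le N$ satisfies*
$$\sum_{x\in I}L_t(B(x,c_4h))\ge c_1Nn\tau(h).$$

*Proof. Step I (one visit).* Write $\tau=\tau(h)$. Fix $x\in C$, let $B=\{y:|y|_x\le h\}$, and let $\zeta$ be the exit time from $\{y:|y|_x<\sqrt h\}$. Put $Z=L_\zeta(B)$. Dynkin's formula, applied to $|y|_x^2$ and to $w$, gives $\mathbf E_y\zeta\lesssim h$ and $\mathbf E_y\int_0^\zeta W(X_s)ds=o(\tau)$. The function
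$$u(y)=\frac2d\int_{|y|_x}^{\sqrt h}\min(s,h)^ds^{1-d}\,ds$$
is locally in $W^{2,\infty}$, is of exact order $\tau$ on $B$, and satisfies $-Au=1_B+O(W)$. Hence $c\tau\le\mathbf E_yZ\le c'\tau$ for all $y\in B$.

Kac's moment formula (Fitzsimmons and Pitman, 1999) now gives $n!(c\tau)^n\le\mathbf E_xZ^n\le n!(c'\tau)^n$. The Paley–Zygmund inequality for $Z^n$ yields $\mathbf P_x(Z\ge c_1n\tau)\ge2e^{-c_2n}$ for suitable $c_1,c_2$. Since $\mathbf P_x(\zeta>\sqrt h)\lesssim\sqrt h=o(e^{-c_2n})$,
$$\mathbf P_x\big(L_{\sqrt h}(B)\ge c_1n\tau\big)\ge e^{-c_2n}.$$

*Step II (many visits).* Let $C^*$ be the ball concentric with $C$ of half its radius. Let $\xi_s$ indicate the event that $X_s\in C^*$ and that, during $[s,s+\sqrt h]$, the process spends time at least $c_1n\tau$ in $\{y:|y|_{X_s}\le h\}$. Its conditional mean $\bar\xi_s$ given the past at time $s$ is at least $e^{-c_2n}1_{C^*}(X_s)$.

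The variables $\xi_s-\bar\xi_s$ are orthogonal at time distances exceeding $\sqrt h$. So $\int_0^{t-1}(\xi_s-\bar\xi_s)ds$ has second moment at most $2t\sqrt h=o(t^2e^{-2c_2n})$. By the ergodic theorem, with probability tending to one,
$$\int_0^{t-1}\xi_s\,ds\ge\tfrac12\mu(C^*)\,te^{-c_2n}.$$

Let $\Theta=\{x\in\mathcal N_h:L_t(B(x,c_4h))\ge c_1n\tau\}$, with $c_4$ large. If $\xi_s=1$ and $s\le t-1$, then $X_s\in B(x,c_4h)$ for some $x\in\Theta$. Thus $\sum_{x\in\Theta}L_t(B(x,c_4h))\ge c_1Nn\tau$ when $c_3=\mu(C^*)/(2c_1)$. Take $I=\Theta$ if $|\Theta|\le N$, and any $N$ points of $\Theta$ otherwise. ∎

## 4. The intermediate process: exact bandwidth conditions

**Theorem 4.1.** *Assume (A1) and (A2), and let $h_t\to0$.*

1. *$\mathbb H_{t,h_t}\rightsquigarrow\mathbb H$ in $\ell^\infty(\mathcal G)$ for every pregaussian class $\mathcal G\subset H^1$ if and only if (B1) holds.*
2. *The same convergence holds for every pregaussian class $\mathcal G\subset H^1$ with $\Delta\mathcal G$ tame if and only if (B2) holds.*

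*Both "if" statements remain true with (A2′) in place of (A2).*

In particular, the theorem contains [RS, Theorem 4.3], and needs neither an envelope for $\mathcal G$ nor a spectral gap. We prove the two directions in a form that also applies in Section 5.

For compactly supported $g\in C^1$ define
$$[g]_h^2=\sum_{Q\in\mathcal Q_h}|Q|\sup_Q|\nabla g|^2.$$
From $|g(x)|\lesssim\int|\nabla g(y)||x-y|^{1-d}dy$, the Cauchy–Schwarz inequality over the cubes, and $\int_{|y|\le c}(|y|+h)^{2-2d}dy\lesssim1/\kappa(h)$, we get
$$\|g\|_\infty\lesssim[g]_h\,\kappa(h)^{-1/2}.\tag{4.1}$$

**Proposition 4.2.** *Assume (A1), and either (A2) or (A2′). Let $\mathcal F$ be countable and pregaussian with seminorm $\|\cdot\|$. Let $T_t$ map the span of $\mathcal F$ linearly into functions in $W^{2,2d}$ supported in a fixed compact subset of $D$, with $[T_tf]_{h_t}\lesssim\|f\|$. Then $f\mapsto\mathbb G_t(AT_tf)$ is asymptotically equicontinuous in each of the following cases.*

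*(a) (B1) holds.*

*(b) (B2) holds, and $T_tf=\int\tilde f(y)k_{t,y}\,dy$ with a tame class $\{\tilde f:f\in\mathcal F\}$. Here the $k_{t,y}\in W^{2,2d}$ are supported in a fixed compact subset of $D$, depend continuously on $y$ in $C^1$, and satisfy $[k_{t,y}]_{h_t}^2\lesssim1/\kappa(h_t)$.*

*Proof.* Write $h=h_t$ and $m=t\kappa(h)$, so that $m\to\infty$ and $th^d=m\tau(h)$. By (4.1), $\mathbb G_t(AT_tf)+t^{-1/2}M_t^{T_tf}=O(m^{-1/2})$ uniformly on $\mathcal F$. It suffices to treat the martingale.

*Step I (truncation).* Fix $\theta>0$ and put $\Lambda=c_0(1+\theta)$. Let $\eta_s=1$ if the cube $Q\in\mathcal Q_h$ containing $X_s$ satisfies $L_s(Q)\le\Lambda t|Q|$, and $\eta_s=0$ otherwise. Then
$$\int_0^t\eta_s1_Q(X_s)\,ds=\min\{L_t(Q),\Lambda t|Q|\}.$$
So $\int\eta\,dM^g$ has bracket $\lesssim\Lambda t[g]_h^2$ at time $t$. Consequently $f\mapsto t^{-1/2}\int_0^t\eta\,dM^{T_tf}$ is $c\sqrt\Lambda$-subgaussian, and (2.3) gives its equicontinuity.

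*Step II (the discarded part).* It remains to show that, for large $\theta$, $t^{-1/2}\int_0^t(1-\eta)\,dM^{T_tf}\to0$ in probability, uniformly on $\mathcal F$. By (3.3), each of the $O(h^{-d})$ cubes meeting the supports satisfies
$$\mathbf P\big(L_t(Q)-\Lambda t|Q|>c_0\tau(h)u\big)\le3e^{-\theta m-u},\qquad u\ge0.\tag{4.2}$$
In case (a), the discarded part therefore vanishes identically outside an event of probability $O(h^{-d}e^{-\theta m})$. This tends to zero for large $\theta$.

In case (b), the stochastic Fubini theorem writes the discarded part as $\int\tilde f(y)Y(y)\,dy$, where $Y(y)=t^{-1/2}\int_0^t(1-\eta)\,dM^{k_{t,y}}$. For fixed $q\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities and (4.2) give
$$\|Y(y)\|_{L^q(\mathbf P)}^2\lesssim\frac1t\sum_Q\sup_Q|\nabla k_{t,y}|^2\,\big\|(L_t(Q)-\Lambda t|Q|)_+\big\|_{L^{q/2}(\mathbf P)}\lesssim\frac t{m^2}\,e^{-2\theta m/q}.$$
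Under (B2) this tends to zero for large $\theta$, uniformly in $y$. If the $\tilde f$ have an integrable envelope $F$, bound the supremum by $\int F|Y|$ and take $q=2$. If they are bounded in $L^p$, we may assume $p\le2$, and Hölder's inequality with $q=p/(p-1)$ finishes the proof. ∎

**Proposition 4.3.** *Assume (A1) and (A2), and let $h_t\to0$ violate (B1). Then there are $t_k\to\infty$ and a countable, uniformly bounded, pregaussian class $\mathcal G\subset C_c^\infty(D)$ such that, along $t=t_k$, the suprema over $g\in\mathcal G$ of*
$$|\mathbb H_{t,h_t}(g)|,\qquad|\mathbb S^\circ_{t,h_t}(Ag)|,\qquad|\mathbb S_{t,h_t}(Ag)|$$
*all tend to infinity in probability. If (B2) is violated, $A\mathcal G$ can be taken uniformly bounded as well.*

*Proof. Step I (test functions).* Let $C$ be a closed ball, $h=h_t$ and $\ell=r_0h$, with $r_0$ a large constant. Write $g_x,V_x,W_x$ for the functions of Section 3 at scale $\ell$, and put $\tau=\tau(\ell)$, $m=t\kappa(\ell)$.

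Over distances at most $h$, the function $\log\rho$ varies by $O(1/r_0)$. We may thus fix $r_0$ so that $V_x*K_h\ge V_x/2$ and $W_x*|K_h|\lesssim W_x$. By (3.1),
$$\min\{-A(g_x*K_h),\,-(Ag_x)*K_h\}\ge\tfrac12V_x-cW_x.$$
The centering constants are $\mu(A(g_x*K_h))=\mu(Ag_x)=0$ and $|\mu((Ag_x)*K_h)|\lesssim\|Ag_x\|_1\lesssim\ell^d$. By (3.4) with $u=(d+1)\log(1/\ell)$, with probability tending to one,
$$\max_{x\in\mathcal N_\ell}\int_0^tW_x(X_s)\,ds\lesssim(m+1)\tau.$$

Suppose that $n,N$ satisfy the hypotheses of Lemma 3.2 at scale $\ell$, and that $n/(m+1)\to\infty$. Put
$$\varepsilon=\frac{\sqrt t}{Nn\tau},\qquad\mathcal G^t=\Big\{\varepsilon\sum_{x\in I}g_x:\ I\subset\mathcal N_\ell,\ |I|\le N\Big\}.$$
We have $V_x\gtrsim1$ on $B(x,c_4\ell)$. So, with probability tending to one, all three suprema over $\mathcal G^t$ are at least
$$\varepsilon t^{-1/2}N\tau\big(c\,n-c'(m+1)\big)\ge c/2 .$$
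On the other hand, (3.1) gives $\|g_x\|_{\mathbb H}^2\lesssim\tau^2\kappa(\ell)$. Lemma 2.1(a) therefore yields
$$\gamma_t:=\mathbf E\max_{\mathcal G^t}|\mathbb H|\lesssim n^{-1}\sqrt{m\log(e+\ell^{-d}/N)} .$$

*Step II (choice of $n$ and $N$).* Suppose first that (B2) fails, so that $m=o(\log t)$ along a sequence. Then eventually $\ell\le t^{-1/(2d)}$. The choice
$$n=\lfloor\log t/(16dc_2)\rfloor,\qquad N=\lceil t^{3/4}/(n\tau)\rceil$$
meets all requirements of Step I. Moreover $\ell^{-d}/N\le t/m$ and $m\log(e+t/m)=o(\log^2t)$, so $\gamma_t\to0$. Comparison of sums with integrals shows that $\sum_{x\in\mathcal N_\ell}(|g_x|+|Ag_x|)\lesssim1$. Since $\varepsilon\le t^{-1/4}$, both $\mathcal G^t$ and $A\mathcal G^t$ tend to zero uniformly.

If (B2) holds and (B1) fails, then $d=2$ and $m=o(\log(1/\ell))$ along a sequence. Take $N=1$ and $n=\lfloor\log(1/\ell)/(8c_2)\rfloor$. Then $\gamma_t$ and $\varepsilon\|g_x\|_\infty$ are both $O(\sqrt{m/\log(1/\ell)})=o(1)$.

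In either case choose $t_k$ so sparse that $\sum_kk\gamma_{t_k}<\infty$ and the sets $k\mathcal G^{t_k}$ are uniformly bounded. In the first case require this of $kA\mathcal G^{t_k}$ too. By Lemma 2.1(b), $\mathcal G=\bigcup_kk\mathcal G^{t_k}$ has the stated properties. ∎

*Proof of Theorem 4.1.* Proposition 4.3 gives necessity. For part 2, note that boundedness of $A\mathcal G$ implies $L^2$-boundedness of $\Delta\mathcal G$ (Gilbarg and Trudinger, 2001, Lemma 9.17).

For sufficiency, the martingale central limit theorem and ergodicity give $\mathbb G_t(Ag')\rightsquigarrow\mathbb H(g')$ for $g'\in C_c^\infty(D)$. For $v\in C_c^2(D)$ we have $\|\mathbb G_t(Av)\|_{L^2(\mathbf P)}\le\|v\|_{\mathbb H}+2t^{-1/2}\mu(v^2)^{1/2}$. Taking $v=g*K_{h_t}-g'$ with $g'$ close to $g$ in $H^1$, and using linearity, we obtain finite-dimensional convergence.

The paths of $\mathbb H_{t,h}$ are $\|\cdot\|_{\mathbb H}$-continuous, so we may assume $\mathcal G$ countable. Since $\sup_Q|\nabla g*K_h|^2\lesssim|Q|^{-1}\int_{3Q}|\nabla g|^2$, we have $[g*K_h]_h\lesssim\|g\|_{\mathbb H}$. Part 1 follows from Proposition 4.2(a).

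For part 2, let $\Phi$ be the fundamental solution of $\Delta$, and let $\chi$ be a cutoff equal to one near the supports. Then
$$g*K_h=\int\Delta g(y)\,k_y\,dy,\qquad k_y=\chi\cdot(\Phi*K_h)(\cdot-y).$$
As $|\nabla k_y|\lesssim(|\cdot-y|+h)^{1-d}$, we have $[k_y]_h^2\lesssim1/\kappa(h)$, and Proposition 4.2(b) applies. ∎

**Remark.** The counterexamples have a bounded envelope of compact support. Subtracting multiples of a fixed test function makes them $\mu$-centered. So (B1) is also the exact threshold for the classes admitted in [RS, Theorem 4.3].

## 5. The smoothed empirical process

The comparison of $\mathbb S_{t,h}$ with $\mathbb H_{t,h}$ in [RS] requires conditions on the moduli of continuity of $a$, $b$ and $\pi$. We avoid it by solving the Poisson equation locally after smoothing. Lemma A.1 provides linear maps $T$ and $R$ with $f=ATf+Rf$, where $Tf$ has compact support and $Rf$ is bounded.

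**Theorem 5.1.** *Assume (A1)–(A3), and let $h_t\to0$.*

1. *$\mathbb S^\circ_{t,h_t}\rightsquigarrow\mathbb G$ in $\ell^\infty(\mathcal F)$ for every pregaussian class $\mathcal F\subset L^2$ if and only if (B1) holds.*
2. *The same convergence holds for every tame pregaussian class in $L^2$ if and only if it holds for every uniformly bounded one, and if and only if (B2) holds.*
3. *$\mathbb S_{t,h_t}\rightsquigarrow\mathbb G$ for every pregaussian class $\mathcal F\subset L^2$ if and only if (B1) holds and*
$$\chi\sqrt t\,(\pi*K_{h_t}-\pi)\to0\ \text{ weakly in }H^1\ \text{ for every }\chi\in C_c^\infty(D).\tag{5.1}$$

*Proof.* The necessity of (B1) and (B2) follows from Proposition 4.3 with $\mathcal F=A\mathcal G$. Finite-dimensional convergence of $\mathbb S^\circ_{t,h_t}$ holds because $f*K_h\to f$ in $L^2$.

By Lemma A.2, $\|f\|_{\mathbb G}\asymp\|f\|_{-1}$. In particular $\mathbb S^\circ_{t,h}$ has continuous paths, and we may assume $\mathcal F$ countable. Decompose
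$$\mathbb S^\circ_{t,h}(f)=\mathbb G_t\big(AT(f*K_h)\big)+\mathbb G_t\big(R(f*K_h)\big).$$
By Lemma A.1, $\|R(f*K_h)\|_\infty\lesssim\|f\|_{\mathbb G}$. So the second term is asymptotically equicontinuous by (2.2) and (2.3). By the same lemma, $T_tf=T(f*K_{h_t})$ satisfies the hypotheses of Proposition 4.2, with $\tilde f=f$ and $k_{t,y}=T(K_{h_t}(\cdot-y))$. This proves parts 1 and 2.

For part 3 put $\beta_t=\sqrt t(\pi*K_{h_t}-\pi)$. Then $(\mathbb S_{t,h_t}-\mathbb S^\circ_{t,h_t})(f)=\int f\beta_t$, and $\pi\in H^1_{\rm loc}$ by Lemma A.2. Pregaussian classes are precompact in $H^{-1}$, so (5.1) makes this difference uniformly small.

Conversely, suppose that $\mathbb S_{t,h_t}$ converges for all pregaussian classes. Then (B1) holds and $\mathbb S^\circ_{t,h_t}$ has the same limit, so $\int f\beta_t\to0$ for each $f$. It remains to show that $\chi\beta_t$ stays bounded in $H^1$. Otherwise there are $t_k\to\infty$ and $f_k\in C_c^\infty$ with $\|f_k\|_{-1}\le2^{-k}$ and $\int\chi f_k\beta_{t_k}\to\infty$. The class $\{\chi f_k\}$ is pregaussian by Lemmas A.2 and 2.1(b). This contradicts the asymptotic tightness of the two processes. ∎

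## 6. The empirical process without smoothing

Put $\omega_{\mathcal F}(h)=\sup_{f\in\mathcal F}\sup_x|f(x)-f*K_h(x)|$.

**Theorem 6.1.** *Assume (A1)–(A3).*

1. *A class with $\omega_{\mathcal F}(h)=O(\sqrt{\kappa(h)})$ is Donsker if and only if it is pregaussian.*
2. *Let the moments of $K$ of orders $1,\dots,d-1$ vanish, and let $\Omega(h)\to\infty$ as $h\to0$. There is a countable, uniformly bounded, pregaussian class $\mathcal F\subset C_c^\infty(D)$ with $\omega_{\mathcal F}(h)=O(\Omega(h)\sqrt{\kappa(h)})$ which is not Donsker.*

With a kernel of high order, part 1 covers all classes bounded in $C^{d/2-1}$ for $d\ge3$. This is the endpoint excluded from the Hölder range $s>d/2-1$ in Deo (2022). For $d=2$ it covers all classes with modulus of continuity $O((\log(1/h))^{-1/2})$. The proof chooses the resolution adaptively along the path, in the spirit of Ossiander's (1987) adaptive truncation and of Carleson's embedding theorem.

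*Proof of part 1.* Let $\mathcal F$ be pregaussian. We must prove asymptotic equicontinuity.

*Step I (scales).* Let $h_j=2^{-j}$ if $d\ge3$ and $h_j=2^{-2^j}$ if $d=2$, for $j\ge j_0$ with $j_0$ large and fixed. Abbreviate $K_j=K_{h_j}$, $\mathcal Q_j=\mathcal Q_{h_j}$, $\kappa_j=\kappa(h_j)$ and $m_j=t\kappa_j$. The grids are nested, and $\kappa_j/\kappa_{j+1}$ is a constant at least $2$.

Fix $\varepsilon\in(0,1)$ and $n\in\mathbb N$. Let $J$ be the last index with $m_J\ge\varepsilon$, and put $J'=J+n$. For $f\in\mathcal F_\delta$, $\delta\le1$, set $f^*=f*K_J*K_J$. Then
$$|\mathbb G_t(f-f^*)|\lesssim\sqrt{t\kappa_J}\lesssim\sqrt\varepsilon.$$
Since $\mathbb G_t(f^*)$ is continuous in $f$, we may now assume $\mathcal F$ countable. Telescoping with $K_i*K_i-K_{i-1}*K_{i-1}=(K_i-K_{i-1})*(K_i+K_{i-1})$ gives
$$f^*=\sum_{i=j_0}^Ju_i*K_i,\qquad\|u_i\|_\infty\lesssim\sqrt{\kappa_i}.\tag{6.1}$$
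Put $g=Tf^*$, so that $\|\nabla g\|_2\le[g]_{h_J}\lesssim\|f\|_{\mathbb G}$. By (2.2), (2.3) and (4.1),
$$\mathbf E\sup_{\mathcal F_\delta}\big|\mathbb G_t(f^*)+t^{-1/2}M^g_t\big|\lesssim\Gamma(\delta)+\delta/\sqrt\varepsilon .$$
Finally, $M^g=\int\nabla g(X_s)\cdot d\mathbf M_s$, where $\mathbf M$ is the vector of martingales associated with suitably cut off coordinate functions. Its bracket has a bounded derivative.

*Step II (the subgaussian part).* Let $\Lambda=c_0(1+\theta)\ge h_{j_0}^{-d}$. Let $j(s)$ be the largest $j\le J'$ such that every cube $Q\in\mathcal Q_{j_0}\cup\dots\cup\mathcal Q_j$ containing $X_s$ satisfies $L_s(Q)\le\Lambda t|Q|$. Denote by $E_j$ Lebesgue averaging over the cubes of $\mathcal Q_j$. We claim that
$$\int_0^t|E_{j(s)}F|^2(X_s)\,ds\le\Lambda t\,\big\|\max_j|E_jF|\big\|_2^2\le4\Lambda t\|F\|_2^2.\tag{6.2}$$
Indeed, $\{\max_j|E_jF|>\lambda\}$ is the disjoint union of the maximal cubes on which the average of $F$ has norm above $\lambda$. If $|E_{j(s)}F|(X_s)>\lambda$, then $X_s$ lies in such a cube $Q$, and $L_s(Q)\le\Lambda t|Q|$. For each $Q$, these times have measure at most $\Lambda t|Q|$. Integration against $2\lambda\,d\lambda$ and Doob's inequality give (6.2).

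Consequently $f\mapsto t^{-1/2}\int_0^t(E_{j(s)}\nabla g)(X_s)\cdot d\mathbf M_s$ is $c\sqrt\Lambda$-subgaussian. Its expected supremum over $\mathcal F_\delta$ is $\lesssim\sqrt\Lambda\,\Gamma(\delta)$.

*Step III (the remainder).* Let $F_{i,y}=\nabla T(K_i(\cdot-y))$. By (6.1), the rest of $t^{-1/2}M_t^g$ equals $\sum_i\int u_i(y)Y_i(y)\,dy$, where
$$Y_i(y)=t^{-1/2}\int_0^t(F_{i,y}-E_{j(s)}F_{i,y})(X_s)\cdot d\mathbf M_s.$$
For $i\le J$ and $j\le J'$, Lemma A.1 gives
$$\sum_{Q\in\mathcal Q_{J'}}|Q|\sup_Q|F_{i,y}-E_jF_{i,y}|^2\lesssim\kappa_i^{-1}\min(1,h_j/h_i).\tag{6.3}$$
Here the Hölder bound of that lemma is used for $j\ge i$. For $j<i$ use the bound on $[\cdot]_{h_i}$ and $\|E_jF\|_2\le\|F\|_2$.

For $Q\in\mathcal Q_{J'}$ let $\nu_j(Q)$ be the expected measure of $\{s\le t:X_s\in Q,\ j(s)=j\}$. Clearly $\nu_{J'}(Q)\lesssim t|Q|$. If $X_s\in Q$ and $j(s)=j<J'$, the cube $Q^+\in\mathcal Q_{j+1}$ containing $Q$ has $L_t(Q^+)>\Lambda t|Q^+|$. The Cauchy–Schwarz inequality and (3.3) give
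$$\nu_j(Q)\le\|L_t(Q)\|_{L^2(\mathbf P)}\big(3e^{-\theta m_{j+1}}\big)^{1/2}\lesssim(1+m_{J'}^{-1})\,t|Q|\,e^{-\theta m_{j+1}/2}.$$
We have $m_{j+1}\ge2^{J'-j-1}m_{J'}$, and $m_{J'}\ge\varepsilon'$ for some $\varepsilon'\in(0,1)$ depending only on $\varepsilon$, $n$ and $d$. By Itô's isometry, (6.1) and (6.3), the expected supremum of the remainder is bounded by a constant times
$$\sum_{i\le J}\Big(\frac{h_{J'}}{h_i}\Big)^{1/2}+\frac1{\sqrt{\varepsilon'}}\sum_{j<J'}e^{-\theta m_{j+1}/4}\sum_{i\le J}\min\Big(1,\frac{h_j}{h_i}\Big)^{1/2}\lesssim2^{-n/2}+\frac1{\sqrt{\varepsilon'}}\sum_{l\ge1}l\,e^{-\theta\varepsilon'2^{l-3}}.$$
All bounds are uniform in large $t$. Let successively $\delta\to0$, $\theta\to\infty$, $n\to\infty$ and $\varepsilon\to0$. ∎

*Proof of part 2.* We may assume that $\Omega\ge1$ is non-increasing. Put $m_k=4^{-k}$ and choose $r_k\downarrow0$ with $\Omega(r_k)\ge2^k$. Choose $\ell_k$ with $\kappa(\ell_k)\le m_k\kappa(r_k)$, and put $t_k=m_k/\kappa(\ell_k)\to\infty$.

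Take $0\le\varphi\in C_c^\infty$ with $\varphi\ge1$ on $B(0,c_4)$. Dropping the index $k$, let $N=\lfloor c_3e^{-c_2}t/\tau(\ell)\rfloor$ and
$$\mathcal F^k=\Big\{t^{-1/2}\sum_{x\in I}\varphi\big((\cdot-x)/\ell\big):\ I\subset\mathcal N_\ell,\ |I|\le N\Big\}.$$
By Lemma 3.2 with $n=1$, with probability tending to one,
$$\max_{\mathcal F^k}\mathbb G_{t_k}\ge t^{-1}N\tau(\ell)(c_1-cm_k)\gtrsim1.$$
Since $\|\varphi(\cdot/\ell)\|_{-1}^2\lesssim\tau(\ell)^2\kappa(\ell)$, Lemmas A.2 and 2.1(a) give $\mathbf E\max_{\mathcal F^k}|\mathbb G|\lesssim\sqrt{m_k\log(e+1/m_k)}$, which is summable. Hence $\mathcal F=\bigcup_k\mathcal F^k$, with $k$ large, is pregaussian and violates asymptotic equicontinuity.

By Taylor's formula, $\omega_{\mathcal F^k}(h)\lesssim2^k\sqrt{\kappa(\ell_k)}\min(1,(h/\ell_k)^d)$. For $h\le r_k$ this is at most $2^k\sqrt{\kappa(h)}\le\Omega(h)\sqrt{\kappa(h)}$, because $\kappa$ and $\tau$ are increasing. For $h\ge r_k$ it is at most $\sqrt{\kappa(r_k)}\le\sqrt{\kappa(h)}$. ∎

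## 7. Example

Let $X$ be the stationary solution of $dX_t=-\nabla\Psi(X_t)\,dt+d\mathsf B_t$ in $\mathbb R^d$, where $\mathsf B$ is a Brownian motion. Suppose that $\Psi\in C^{1+\beta}_{\rm loc}$, that $\nabla\Psi$ grows at most linearly, and that $\pi\propto e^{-2\Psi}$ satisfies a Poincaré inequality. Then (A1)–(A3) hold. Let the moments of $K$ of orders $1,\dots,\lceil\beta\rceil$ vanish.

**Corollary 7.1.** *If $\beta>d/2-1$, then $\mathbb S_{t,h_t}\rightsquigarrow\mathbb G$ for every pregaussian class in $L^2$, with $h_t=(\log t/t)^{1/(d-2)}$ for $d\ge3$ and $h_t=e^{-\sqrt t}$ for $d=2$. If $0<\beta<d/2-1$, there is such a potential for which no bandwidth $h_t\to0$ has this property.*

*Proof.* Locally, $\|\pi*K_h-\pi\|_{H^1}\lesssim h^\beta$. The stated bandwidths satisfy (B1) and $\sqrt t\,h_t^\beta\to0$, so Theorem 5.1 applies.

For the second claim we may increase $\beta$ slightly and assume that it is not an integer. Take a positive density $\pi\in C^{1+\beta}_{\rm loc}$ which is Gaussian outside a compact set and which, on a large ball, is proportional to
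$$c+\sum_{j\ge1}2^{-j(1+\beta)}\cos(2^jx_1).$$
It is a bounded perturbation of a Gaussian density, so the Poincaré inequality holds (Holley and Stroock, 1987). On a period cell, Parseval's identity and the decay of $\hat K$ give
$$\|\partial_1(\pi*K_h-\pi)\|_2^2\gtrsim\sum_j2^{-2j\beta}|\hat K(2^jhe_1)-1|^2\gtrsim h^{2\beta}.$$
Under (B1) we have $\sqrt t\,h_t^\beta\to\infty$, so (5.1) fails. ∎

For comparison, [RS, Theorem 6.2] assumes $\beta>d/2$ and additional Hölder smoothness of $A^{-1}\mathcal F$.

## 8. Discussion

The quantity $t\kappa(h)$ is the effective number of visits to a cube of side $h$ up to time $t$. It takes the place of $nh^d$ for independent observations. An arbitrary pregaussian class can detect a single overcrowded cube, which leads to (B1). A bounded class can only detect many of them at once, which leads to (B2). The two conditions differ only in the plane, where $\log(1/h)$ can be much larger than $\log t$.

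Like [RS], we have considered classes with compact support in the interior of the state space, and we make no claim beyond them. The necessity statements concern all classes of a given type simultaneously. A particular class may of course satisfy the central limit theorem with less smoothing.

## Appendix

We collect two consequences of elliptic regularity. Numbers preceded by GT refer to Gilbarg and Trudinger (2001). The compact set $C\subset D$ is arbitrary, and is enlarged slightly in applications to contain the supports of convolutions.

**Lemma A.1.** *Assume (A1) and (A2). There are linear maps $T,R$ on the bounded functions supported in $C$ such that $f=ATf+Rf$. The function $Tf\in W^{2,2d}$ is supported in a fixed compact subset of $D$, and*
$$\|\nabla Tf\|_2+\|Rf\|_\infty\lesssim\|f\|_{-1},\qquad[T(f*K_h)]_h\lesssim\|f\|_{-1}.$$
*The second bound holds for all $f\in L^2$ with $f*K_h$ supported in $C$. Moreover, $k=T(K_h(\cdot-y))$ depends continuously on $y$ in $C^1$, and*
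$$[k]_h^2+h\sum_{Q\in\mathcal Q_h}|Q|\,|\nabla k|_{1/2,Q}^2\lesssim1/\kappa(h),$$
*where $|\cdot|_{1/2,Q}$ is the Hölder seminorm of order $1/2$ on $Q$.*

*Proof.* Choose a smooth open set $U$ with $C\subset U\Subset D$, and $\chi\in C_c^\infty(U)$ equal to one near $C$. Let $u\in W^{2,2d}(U)$ solve $Au=f$ with zero boundary values. Then $\|u\|_{W^{2,2d}}\lesssim\|f\|_\infty$ (GT 9.15, 9.17). Since $a$ is Lipschitz, $A$ can be written in divergence form with bounded coefficients, so also $\|u\|_{H^1(U)}\lesssim\|f\|_{-1}$ (GT 8.7). Set
$$Tf=\chi u,\qquad Rf=-uA\chi-\nabla\chi^\top a\nabla u.$$
Near the support of $\nabla\chi$ we have $Au=0$. There the $C^{1,1/2}$-norm of $u$ is $\lesssim\|f\|_{-1}$ (GT 9.11, 9.20 and Morrey's inequality). This proves the first bound.

The same interior estimates, rescaled and applied to $u$ minus its mean on $3Q$, give for cubes of side $h$ meeting the support of $\chi$
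$$\sup_Q|\nabla u|^2+h|\nabla u|^2_{1/2,Q}\lesssim|Q|^{-1}\int_{3Q}|\nabla u|^2+h^2\sup_{3Q}|f|^2 .$$
Summation yields
$$[Tf]_h^2+h\sum_Q|Q|\,|\nabla Tf|^2_{1/2,Q}\lesssim\|f\|_{-1}^2+h^2\sum_Q|Q|\sup_Q|f|^2.\tag{A.1}$$

Write $f=F_0+\operatorname{div}F$ with $\|F_0\|_2^2+\|F\|_2^2=\|f\|_{-1}^2$. Then $\sup_Q|f*K_h|^2\lesssim h^{-d-2}\int_{3Q}(F_0^2+|F|^2)$, and $\|f*K_h\|_{-1}\lesssim\|f\|_{-1}$. So (A.1) applied to $f*K_h$ gives the second bound.

For $K_h(\cdot-y)$, the right side of (A.1) is $\lesssim\|K_h\|_{-1}^2+h^{2-d}$. By Plancherel's theorem,
$$\|K_h\|_{-1}^2\lesssim\int_{|\xi|\le1/h}\frac{d\xi}{1+|\xi|^2}+h^2\|K_h\|_2^2\lesssim1/\kappa(h).$$
Continuity in $y$ follows from the $W^{2,2d}$ estimate. ∎

**Lemma A.2.** *Assume (A1)–(A3). For $f\in L^2$ supported in $C$ we have $\|f\|_{\mathbb G}\asymp\|f\|_{-1}$ and $|\mu(f)|\lesssim\|f\|_{-1}$. In particular $\pi\in H^1_{\rm loc}(D)$.*

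*Proof.* By density we may assume $f$ bounded. Lemma A.1 gives $\|f\|_{\mathbb G}\le\|Tf\|_{\mathbb H}+\|Rf\|_{\mathbb G}\lesssim\|f\|_{-1}$.

For the converse let $u(x)=\mathbf E_x\int_0^\infty e^{-\lambda s}\bar f(X_s)\,ds$ and $q=\lambda u-\bar f$. Then $u\in\mathbb D_A$ with $Au=q$. For the exit time $\zeta$ from a ball $B\Subset D$, Dynkin's formula reads
$$u(x)=\mathbf E_xu(X_\zeta)-\mathbf E_x\int_0^\zeta q(X_s)\,ds.$$
If $u|_{\partial B}$ is replaced by smooth data, the right side is the $W^{2,2d}$ solution of the Dirichlet problem for $Av=q$, by GT 9.15 and the Itô–Krylov formula. Interior estimates and a monotone class argument extend the local conclusion to bounded Borel data. Thus $u\in W^{2,2d}_{\rm loc}(D)\subset C^1(D)$, and $Au=q$ holds almost everywhere as a differential equation.

Under $\mathbf P_x$, $x\in D$, the variable $s^{-1/2}(X_s-x)$ converges in law to $N(0,a(x))$ as $s\downarrow0$. With $U$ as above, Fatou's lemma therefore gives
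$$\int_U\nabla u^\top a\nabla u\,d\mu\le\lim_{s\downarrow0}s^{-1}\mathbf E\big(u(X_s)-u(X_0)\big)^2=-2\langle u,q\rangle_\mu.$$
By (A3), as $\lambda\downarrow0$ the right side tends to $\|f\|_{\mathbb G}^2$, and $q\to-\bar f$ in $L^2(\mu)$. Integration by parts gives $|\int q\psi|\lesssim\|\nabla u\|_{L^2(U)}\|\psi\|_{H^1}$ for $\psi\in H_0^1(U)$. Hence
$$\Big|\int\bar f\psi\,dx\Big|\lesssim\|f\|_{\mathbb G}\|\psi\|_{H^1},\qquad\psi\in H^1_0(U).$$
A fixed $\psi$ of integral one, supported in $U\setminus C$, shows that $|\mu(f)|\lesssim\|f\|_{\mathbb G}$. Testing with $\chi\psi$, $\psi\in H^1(\mathbb R^d)$, then gives $\|f\|_{-1}\lesssim\|f\|_{\mathbb G}$. The last assertion follows by duality. ∎
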